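\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\lo}{{}^\perp}
\newcommand{\sod}[1]{\langle #1\rangle}
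\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}

\title{Spherical subcategories of piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spherical subcategories of every connected piecewise hereditary algebra. Each is the direct sum of the derived categories of a weighted projective line and of an acyclic quiver, and we determine which sums occur. For a quiver with $n$ vertices we describe the spherelike poset and prove the optimal bound $\lfloor n/3\rfloor+1$ for its height. For algebras of finite global dimension we give a common extension of the tacking and insertion theorems of Hochenegger, Kalck and Ploog.
\end{abstract}

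\maketitle
{\small\tableofcontents}

\section*{Introduction}

\noindent
Hochenegger, Kalck \& Ploog \cite{HKP1} showed that a spherelike object $F$ of a triangulated category $\DD$ is spherical in a unique largest triangulated subcategory $\DD_F$. The main theorem of their paper \cite{HKP2} computes this \emph{spherical subcategory} when an algebra $\Lambda'$ arises from $\Lambda$ by tacking on or inserting a quiver $\Gamma$. If a spherical object $F\in\Db(\Lambda)$ ceases to be spherical over $\Lambda'$, then
\[ \Db(\Lambda')_F\cong\Db(\Lambda)\oplus\Db(\kk\Gamma') \quad\text{for a subquiver }\Gamma'\subset\Gamma. \]
Here $F$ has to come from a corner algebra, and $\Gamma$ has to be attached in one of two particular ways. The spherical subcategories of general wild hereditary algebras are left open in \cite[Ex.~2.4]{HKP2}, and over canonical algebras only torsion sheaves are treated.

We first show that for piecewise hereditary algebras neither hypothesis is needed. By Happel \cite{Happel}, such an algebra, if connected, is derived equivalent to an acyclic quiver $Q$ or to a weighted projective line $\XX$.

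\begin{theorem*}[Theorem \ref{thm:structure}]
Let $F$ be any spherelike object of $\DD=\Db(\kk Q)$ or $\DD=\Db(\XX)$. Then $\DD_F$ is generated by an exceptional sequence, and
\[ \DD_F\cong\Db(\YY)\oplus\Db(\kk\Gamma) \]
for a weighted projective line $\YY$ and an acyclic quiver $\Gamma$, with $F$ corresponding to an ordinary point of $\YY$. If $\DD=\Db(\kk Q)$, then $\YY$ is derived equivalent to a Euclidean quiver.
\end{theorem*}

This does not extend to global dimension two: the spherical subcategory in \cite[Ex.~7.1]{HKP2} contains no exceptional object.

Our main result says exactly which categories occur. We state it here for quivers; the body of the paper also covers all weighted projective lines. For a full subquiver $\Delta\subseteq Q$, let $\Delta^\circ$ be the full subquiver on the vertices that are neither in $\Delta$ nor adjacent to it. Call a subcategory \emph{exceptional} if an exceptional sequence generates it.

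\begin{theorem*}[Theorem \ref{thm:classification}]
Let $Q$ be connected and wild. Up to equivalence, the spherical subcategories of $\Db(\kk Q)$ are precisely the sums $\EE\oplus\RR$, where $\Delta\subset Q$ is a Euclidean full subquiver, $\EE\subseteq\Db(\kk\Delta)$ is an exceptional subcategory containing a spherical object of $\Db(\kk\Delta)$, and $\RR\subseteq\Db(\kk\Delta^\circ)$ is any exceptional subcategory.
\end{theorem*}

We also describe the poset $\PP(\kk Q)$ of spherical subcategories in terms of isotropic Schur roots. The introduction of \cite{HKP2} asks whether the height of the spherelike poset is bounded by the rank of the Grothendieck group. The first theorem shows that it is for all $\Db(\kk Q)$ and $\Db(\XX)$, and for quivers we find the exact bound.

\begin{theorem*}[Theorem \ref{thm:height}]
The largest height of $\PP(\kk Q)$ among acyclic quivers with $n\geq2$ vertices is $\lfloor n/3\rfloor+1$. Among connected wild quivers with $n\geq 3$ vertices it is $\lceil n/3\rceil$.
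\end{theorem*}

Finally, Theorem~\ref{thm:attach} treats algebras $\Lambda$ that need not be piecewise hereditary. It allows any number of arrows in both directions between $\Lambda$ and $\Gamma$, and it contains the decompositions for tacking and for insertion as special cases.

The closest earlier work on quivers is that of Paquette \& Weyman \cite{PW}. To an isotropic Schur root they attach a tame subcategory which controls its semi-invariants; the null root of that subcategory may differ from the given root. They also use mutations to move a Kronecker subcategory into a Euclidean full subquiver. Proposition~\ref{prop:reduce} is a reduction of the same kind which carries along the whole spherical subcategory. Hochenegger \& Meachan \cite{HM} extended the abstract decomposition (S2) below to functors; our concern is to identify its terms.

\subsection*{Conventions}
The field $\kk$ is algebraically closed, quivers are finite, subcategories are full, and functors between triangulated categories are exact and $\kk$-linear. Orthogonals are taken with respect to the graded space $\Hom^\bullet$, and $\sod{-}$ denotes thick closure. A \emph{block} is an indecomposable direct summand of a triangulated category. We write $\mathsf S$ for the Serre functor, $\tau=\mathsf S[-1]$, $\chi$ for the Euler form, and $(x,y)=\chi(x,y)+\chi(y,x)$.

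Spherelike objects are always indecomposable, that is, nilpotent in the sense of \cite{HKP2}. The height of a poset is the largest number of elements in a chain. A \emph{line} is a weighted projective line.

\section{Spherelike objects in hereditary categories}\label{sec:structure}

\noindent
Let $\DD$ be a Hom-finite triangulated category with a Serre functor. An object $F$ is \emph{$d$-spherelike} if $\Hom^\bullet(F,F)\cong\kk\oplus\kk[-d]$, and \emph{spherical} if moreover $F[d]$ is a Serre dual of $F$. For $d\ne0$ there is, up to scalars, one non-zero map $w\colon F\to\mathsf SF[-d]$. Its cone is the \emph{asphericality} $\QQ_F$, and $\DD_F=\lo\QQ_F$. For $d=0$ see \cite[Appendix]{HKP1}. We use the following results of \cite[Thms.~4.4, 4.6, 4.7]{HKP1}.
\begin{itemize}
\item[(S1)] $F$ is a spherical object of $\DD_F$, and $\DD_F$ contains every triangulated subcategory in which $F$ is spherical.
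\item[(S2)] If $F$ is spherical in an admissible subcategory $\CC$, there is a semi-orthogonal decomposition $\DD_F=\sod{\CC^\perp\cap\lo F,\ \CC}$.
\end{itemize}
By (S1), equivalences respect spherical subcategories, and $\WW_F=\WW\cap\DD_F$ for every admissible $\WW$ containing $F$.

\subsection{Background}
Until the end of Section~\ref{sec:classification}, $\DD=\Db(\HH)$, where $\HH$ is either the category of finite-dimensional modules over $\kk Q$, with $Q$ acyclic, or $\coh\XX$ for a line $\XX$. Every object of $\DD$ is a sum of shifts of objects of $\HH$. We need three groups of standard facts.

\smallskip\noindent
(H1) \cite[\S4]{HR}. Indecomposable rigid objects of $\HH$ are exceptional, and the indecomposable summands of a rigid object can be ordered into an exceptional sequence. If $E,V$ are exceptional and $\Hom^\bullet(V,E)=0$, then $\Hom^\bullet(E,V)$ is concentrated in one degree.

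\smallskip\noindent
(H2) \cite{GL2,Schofield1}, \cite[\S4]{CB}; see also \cite{Elagin}. An exceptional subcategory $\BB$ is admissible, and its two orthogonals are exceptional. The category $\BB\cap\HH$ is closed under kernels, cokernels and extensions, and $\BB\cong\Db(\BB\cap\HH)$. Either $\BB\cap\HH$ is the module category of an acyclic quiver, and we say that $\BB$ has \emph{quiver type}, or it is the product of the sheaf category of a line with module categories of type $A$. The first case always holds if $\HH$ is a module category. If $\HH=\coh\XX$ and $\BB$ contains a non-zero vector bundle, then $\BB^\perp$ and $\lo\BB$ have quiver type. We write $\rk\BB$ for the rank of $K_0(\BB)$; it increases strictly under proper inclusions.

\smallskip
By (H1), a spherelike object is not rigid. So it is a shift of a $1$-spherelike object of $\HH$, and we usually suppress the shift.

\smallskip\noindent
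(H3) \cite{Ringel,GL1,LM}. Dynkin quivers have no spherelike modules, and connected wild quivers have no spherical ones. Euclidean quivers are derived equivalent to domestic lines, and no other line is derived equivalent to a quiver. The spherelike torsion sheaves on a line are the indecomposables of length $p$ at a point of weight $p$. They all have the same class, and the spherical ones are the \emph{ordinary points}, where $p=1$. A domestic line has no other spherelike sheaves. Thus the spherelike modules over a Euclidean quiver have the null root as dimension vector, and all but finitely many are spherical. Spherical bundles exist exactly on tubular lines, and there the autoequivalences permute the slopes in $\mathbb Q\cup\{\infty\}$ transitively.

\subsection{The structure of a spherical subcategory}
Let $F\in\HH$ be spherelike. It is neither projective nor injective, so $\tau^{\pm1}F\in\HH$. Define $K_F$ and $C_F$ by the exact sequence
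\[ 0\to K_F\to F\xrightarrow{\,w\,}\tau F\to C_F\to0 . \]
Then $\QQ_F\cong K_F[1]\oplus C_F$ and $\DD_F=\lo(K_F\oplus C_F)$.

\begin{theorem}\label{thm:structure}
For every spherelike $F\in\DD$, the subcategory $\DD_F$ is exceptional. Write $\DD_F=\EE_F\oplus\RR_F$, where $\EE_F$ is the block containing $F$. Then $\RR_F$ has quiver type, and there is a line $\YY$ with an equivalence $\EE_F\cong\Db(\YY)$ taking $F$ to an ordinary point. If $\HH$ is a module category, then $\EE_F$ is Euclidean.
\end{theorem}

\begin{proof}
Put $K=K_F$ and $C=C_F$. Since $F\in\DD_F$, we have $\Hom^\bullet(F,K\oplus C)=0$. As $\HH$ is hereditary, $\Ext^1$ is right exact in both variables. The monomorphism $K\to F$ and the epimorphism $\tau F\to C$ therefore give surjections
\begin{align*}
0=\Ext^1(F,K\oplus C)&\twoheadrightarrow\Ext^1(K,K\oplus C),\\
0=\Hom(F,C)^*=\Ext^1(C,\tau F)&\twoheadrightarrow\Ext^1(C,C).
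\end{align*}
To remove $\Ext^1(C,K)$ we use Bongartz's universal extension \cite{Bongartz}: choose $0\to K^a\to C'\to C\to0$ such that $\Hom(K^a,K)\to\Ext^1(C,K)$ is surjective. The long exact sequences give $\Ext^1(C',K\oplus C)=0$. Hence $K\oplus C'$ has no extensions with $K\oplus C$, and so it is rigid. It generates the same thick subcategory as $K\oplus C$. By (H1) and (H2), $\DD_F$ is exceptional.

Now $F$ is spherical in $\EE_F$. By (H2) and (H3), this block is either Euclidean or the derived category of a line, and the other blocks have quiver type. By (H3) again, an equivalence takes $F$ to an ordinary point.
\end{proof}

In particular, $2\le\rk\DD_F\le\rk\DD$, so the height of $\PP(\DD)$ is less than $\rk\DD$.

\begin{example}\label{ex:torsion}
Let $F$ be a spherelike torsion sheaf at a point $x$ of weight $p\geq2$. Then $w$ maps the top of $F$ onto the socle of $\tau F$, so $K_F\cong C_F\cong\rad F$, which is exceptional. Thus $\DD_F=\lo\rad F\cong\Db(\XX_x)\oplus\Db(\kk A_{p-2})$, where $\XX_x$ is $\XX$ with the weight at $x$ replaced by $1$. This is \cite[Prop.~5.2]{HKP2}.
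\end{example}

\subsection{Standard spherical subcategories}
For a Euclidean full subquiver $\Delta\subseteq Q$, let
\[ \MM_\Delta=\Db(\kk\Delta)\oplus\Db(\kk\Delta^\circ)\subseteq\Db(\kk Q) \]
be the subcategory of objects supported on $\Delta\cup\Delta^\circ$.

\begin{lemma}\label{lem:std-quiver}
If $G$ is a spherical $\kk\Delta$-module, then $\DD_G=\MM_\Delta$.
\end{lemma}

\begin{proof}
We have $\MM_\Delta\subseteq\DD_G$ by (S1). For a module $X\in\DD_G$, Serre duality in $\DD_G$ gives $(G,X)=0$. The class of $G$ is the null root of $\Delta$. Its pairing with the simple module at a vertex is zero for vertices of $\Delta\cup\Delta^\circ$ and negative for all others. Hence $X\in\MM_\Delta$.
\end{proof}

Now let $\cS$ be a finite set of simple sheaves on $\XX$ that contains no full $\tau$-orbit. By \cite[\S9]{GL2}, $\lo\cS=\Db(\YY)$, where the line $\YY$ is obtained by lowering the weight at each point by the number of members of $\cS$ supported there. The inclusion $\coh\YY\subseteq\coh\XX$ preserves ranks. If $\YY$ is tubular, we put
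\[ \TT_\cS=\sod{\cS\cap\tau^{-1}\cS},\qquad \MM_\cS=\Db(\YY)\oplus\TT_\cS\subseteq\Db(\XX). \]
The sum is direct because $\cS\subset\Db(\YY)^\perp$ and $\tau^{-1}\cS\subset\lo\Db(\YY)$. The category $\TT_\cS$ has a summand $\Db(\kk A_{m-1})$ for each maximal string of $m$ consecutive simple sheaves in $\cS$.

Call a bundle $X$ on $\YY$ \emph{sincere} if it has a non-zero map to every simple sheaf of $\YY$. For such $X$ and a simple sheaf $S$ of $\XX$,
\begin{equation}\label{eq:sincere}
\Hom(X,S)\neq0\iff S\notin\cS .
\end{equation}
Indeed, let $S\notin\cS$, and let $j\geq0$ be maximal with $\tau S,\dots,\tau^jS\in\cS$. The indecomposable sheaf with top $S$ and length $j+1$ lies in $\lo\cS$, so $X$ maps to it non-trivially. Since $\Hom(X,-)$ is exact on torsion sheaves and vanishes on $\cS$, we get $\Hom(X,S)\ne0$.

\begin{lemma}\label{lem:std-line}
If $\YY$ is tubular and $G$ is a spherical bundle on $\YY$, then $\DD_G=\MM_\cS$. Every spherelike bundle $G$ on $\XX$ with $K_G=0$ arises in this way.
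\end{lemma}

\begin{proof}
A non-zero bundle maps non-trivially to some simple sheaf in each $\tau$-orbit. As $\tau_\YY G\cong G$, it follows that $G$ is sincere. A torsion sheaf $T$ lies in $\lo G$ if and only if $\Hom(G,\tau T)=0$. By \eqref{eq:sincere}, this means that the composition factors of $\tau T$ belong to $\cS$. Hence $\sod{\cS}\cap\lo G=\TT_\cS$, and (S2) gives the first claim.

If $K_G=0$, then $C_G$ has rank zero. Let $\cS$ be its set of composition factors. From $\Hom(G,C_G)=0$ we obtain $G\in\lo\cS\subseteq\lo C_G=\DD_G$. So $\cS$ contains no full $\tau$-orbit, and $G$ is a spherical bundle on the corresponding line, which is tubular by (H3).
\end{proof}

\section{The spherelike poset of a quiver}\label{sec:poset}

\noindent
In this section $\DD=\Db(\kk Q)$, and $Q$ has $n$ vertices. The dimension vectors of spherelike modules are the \emph{isotropic Schur roots}. Every brick with such a dimension vector is spherelike.

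\begin{proposition}\label{prop:largest}
Let $\delta$ be an isotropic Schur root. Among the subcategories $\DD_F$ with $\dimv F=\delta$ there is a largest one, $\DD_\delta$. All bricks of dimension vector $\delta$ lie in a single Euclidean block $\EE_\delta$ of $\DD_\delta$.
\end{proposition}

\begin{proof}
For any brick $G$ of dimension vector $\delta$, the group $K_0(\EE_G)\oplus K_0(\RR_G)$ embeds in $K_0(\DD)$. So the bricks of dimension vector $\delta$ in $\DD_G$ all lie in $\EE_G$, and all but finitely many of them are spherical in $\DD_G$. They form a non-empty open subset $U_G$ of the affine space of representations of dimension vector $\delta$, by semicontinuity of $\Hom$ and $\Ext^1$ into $K_G\oplus C_G$.

Choose $F$ such that $\rk\DD_F$ is maximal, and let $G$ be arbitrary. The set $U_F\cap U_G$ is open and non-empty. The orbit of a spherelike module has codimension one, so this set contains infinitely many orbits. Hence it contains a module $H$ that is spherical in both $\DD_F$ and $\DD_G$. By (S1), $\DD_H$ contains both. Maximality gives $\DD_H=\DD_F$, and so $G\in\DD_G\subseteq\DD_F$.
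\end{proof}

Call a brick $F$ of dimension vector $\delta$ \emph{general} if it is spherical in $\EE_\delta$, or equivalently if $\DD_F=\DD_\delta$. Otherwise call it \emph{special}. There is one special brick for each quasi-simple module in a non-homogeneous tube of $\EE_\delta$. For these, $\DD_F=(\DD_\delta)_F$ is given by Example~\ref{ex:torsion}. This lists the elements of $\PP(\kk Q)$, and the order is as follows.

\begin{theorem}\label{thm:order}
Let $F\not\cong G$ be spherelike modules. Then $\DD_F\subseteq\DD_G$ if and only if $G$ is general and $\dimv G$ is the null root of a Euclidean block of $\DD_F$.
\end{theorem}

\begin{proof}
Put $\delta=\dimv G$. If $\delta$ is the null root of a Euclidean block of $\DD_F$, then some brick of dimension vector $\delta$ is spherical in $\DD_F$. Thus $\DD_F\subseteq\DD_\delta$, which proves sufficiency.

Conversely, suppose $\DD_F\subseteq\DD_G$, so that $\DD_F=(\DD_G)_F$. If $F\in\EE_G$, then $\delta$ is the null root of $\EE_F$. Otherwise $\EE_G$ is a block of $\DD_F$, with null root $\delta$.

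Assume that $G$ is special. Then $\DD_F=(\DD_\delta)_F$ does not contain $\EE_\delta$, so $F$ is also a special brick in $\EE_\delta$. View $F$ and $G$ as torsion sheaves on a line. By Example~\ref{ex:torsion}, $\lo\rad F\subseteq\lo\rad G$ in $\EE_\delta$. Both radicals are exceptional, so they are isomorphic. Hence $F\cong G$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:height}
The height of $\PP(\kk Q)$ is at most $\lfloor n/3\rfloor+1$, and at most $\lceil n/3\rceil$ if $Q$ is connected and wild. The first bound is attained for every $n\geq2$, and the second for every $n\geq3$.
\end{theorem}

\begin{proof}
Let $\DD_{F_1}\supsetneq\dots\supsetneq\DD_{F_h}$. By Theorem~\ref{thm:order}, the modules $F_1,\dots,F_{h-1}$ are general, so their dimension vectors are distinct. Each is the null root of a Euclidean block of $\DD_{F_h}$. Such blocks have rank at least two, so
\[ 2(h-1)\le\rk\DD_{F_h}\le\rk\DD_{F_1}-(h-1). \]
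We have $\rk\DD_{F_1}\le n$, with strict inequality if $Q$ is connected and wild. Both bounds follow.

For $r\geq1$, take Kronecker quivers $\Delta_1,\dots,\Delta_{r-1}$ and a quiver $\Delta_r$ of type $\tilde A_{2,1}$. Add vertices $t_2,\dots,t_r$, with an arrow from $t_i$ to a vertex of $\Delta_j$ whenever $i\le j$. This quiver has $3r$ vertices. Lemma~\ref{lem:std-quiver} and a special brick $F$ on $\Delta_r$ give the chain
\[ \MM_{\Delta_1}\supsetneq\dots\supsetneq\MM_{\Delta_r}\supsetneq\DD_F \]
of $r+1$ spherical subcategories. Adding up to two isolated vertices attains the first bound for all $n\geq3$. Adding instead one, two or three sources, each with an arrow to every $\Delta_j$, attains the second for all $n\geq4$. The Kronecker quiver, alone or with one vertex attached, covers the two remaining cases.
\end{proof}

\section{Classification of spherical subcategories}\label{sec:classification}

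\noindent
On a domestic or tubular line, (H3) reduces every spherelike object to a torsion sheaf. The spherical subcategories there, and hence also for Euclidean quivers, are $\DD$ and those of Example~\ref{ex:torsion}. The next theorem covers the remaining connected cases.

\begin{theorem}\label{thm:classification}
Up to equivalence, the spherical subcategories of $\DD$ are precisely the following.
\begin{enumerate}
\item For a connected wild quiver $Q$: the sums $\EE\oplus\RR$ of exceptional subcategories $\EE\subseteq\Db(\kk\Delta)$ and $\RR\subseteq\Db(\kk\Delta^\circ)$, where $\Delta\subset Q$ is a Euclidean full subquiver and $\EE$ contains a spherical object of $\Db(\kk\Delta)$.
\item For a wild line $\XX$:
\begin{enumerate}
\item $\DD$ itself and the categories of Example~\ref{ex:torsion};
\item the categories $\MM_\cS=\Db(\YY)\oplus\TT_\cS$, for those $\cS$ with $\YY$ tubular;
\item for the same $\cS$, the sums $\EE\oplus\RR$ of exceptional subcategories $\EE\subsetneq\Db(\YY)$ and $\RR\subseteq\TT_\cS$, where $\EE$ contains a spherical object of $\Db(\YY)$.
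\end{enumerate}
\end{enumerate}
\end{theorem}

The proof has two halves. Mutations move any spherical subcategory into a standard one. Conversely, Auslander--Reiten translations of suitable subcategories shrink a standard one to any prescribed piece.

\subsection{Reduction by mutations}
Recall that for exceptional $E$, the left mutation $L_EX$ is the cone of $\Hom^\bullet(E,X)\otimes E\to X$. It defines an equivalence $\lo E\to E^\perp$, whose inverse is the right mutation.

\begin{proposition}\label{prop:reduce}
Let $F$ be a spherelike module, respectively a spherelike bundle. Then $\DD_F$ is equivalent to an exceptional subcategory of some $\MM_\Delta$, respectively $\MM_\cS$, which contains a spherical object of $\Db(\kk\Delta)$, respectively $\Db(\YY)$.
\end{proposition}

\begin{proof}
For $X\in\DD$, let $\|X\|$ be the absolute value of the total dimension, respectively the rank, of the class of $X$. Among the fully faithful functors $\Phi\colon\DD_F\to\DD$ with $\|\Phi F\|>0$, choose one for which $\|\Phi F\|$ is minimal. Its image $\BB$ is exceptional.

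Identify $\EE_F$ with $\Db(\YY')$ as in Theorem~\ref{thm:structure}. For each ordinary point $\OO_y$ of $\YY'$, the object $\Phi\OO_y$ is a shift of a module or bundle $G_y$. This is spherical in $\BB$, and $\|G_y\|=\|\Phi F\|$.

\emph{Step 1: if $E\in\BB^\perp$ is exceptional, then $\Hom^\bullet(E,G_y)$ is concentrated in one degree for almost all $y$.} (Compare \cite[Thm.~4.1]{Schofield2}.) The functor $\Hom^\bullet(E,\Phi(-))$ on $\Db(\YY')$ is represented by an object $\bigoplus_i(B_i\oplus T_i)[i]$, with bundles $B_i$ and torsion sheaves $T_i$. Choose a line bundle $L$ of degree so large that every non-zero $B_i$ maps non-trivially to $L$. By (H1), $\Hom^\bullet(E,\Phi L)$ is concentrated in one degree, so at most one $B_i$ is non-zero. The claim holds for all $y$ outside the supports of the $T_i$. Dually, using line bundles of very negative degree, the same holds for $\Hom^\bullet(G_y,E)$ if $E\in\lo\BB$ is exceptional.

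By (H2), the categories $\BB^\perp\cap\HH$ and $\lo\BB\cap\HH$ are length categories with finitely many simple objects, all exceptional. Fix $G=G_y$ such that Step 1 applies to all of these. As $\BB\subseteq\DD_G$, we have $K_G,C_G\in\BB^\perp$.

\emph{Step 2: $K_G=0$.} Otherwise, choose a simple subobject $E$ of $K_G$ in $\BB^\perp\cap\HH$. Serre duality gives $\Hom^\bullet(E,\tau G)=0$. So $\Hom(E,G)=\Hom(E,K_G)\neq0$, and $\Ext^1(E,G)=0$ by Step 1. Since $E$ is simple in $\BB^\perp\cap\HH$, the evaluation map $\Hom(E,G)\otimes E\to G$ is injective, and its image lies in $K_G$. Thus $L_EG$ is its cokernel, and it surjects onto the non-zero subobject $G/K_G$ of $\tau G$. In the sheaf case, $E$ and $G/K_G$ are non-zero subsheaves of bundles. In both cases we get $0<\|L_EG\|<\|G\|$. But $\BB\subseteq\lo E$, so $L_E\Phi$ is fully faithful. This contradicts the choice of $\Phi$.

For sheaves, Lemma~\ref{lem:std-line} now gives $\BB\subseteq\DD_G=\MM_\cS$, as required.

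\emph{Step 3: for modules, $C_G$ is injective.} The map of modules $\tau^{-1}w\colon\tau^{-1}G\to G$ has cone $\tau^{-1}C_G\in\lo\BB$. If it were not surjective, we could choose a simple quotient $E$ of its cokernel in $\lo\BB\cap\HH$. By the dual of Step 2, the right mutation of $G$ would be the kernel of a surjection $G\to\Hom(G,E)^*\otimes E$. This kernel is a proper submodule containing the non-zero image of $\tau^{-1}w$, again contradicting minimality. So $\tau^{-1}C_G\in\HH[1]$, which means that $C_G$ is injective.

Consequently $\DD_G=\lo C_G$ consists of the objects supported on a full subquiver of $Q$. The connected component $\Delta$ of that subquiver which supports $G$ has a spherical module, so it is Euclidean. Lemma~\ref{lem:std-quiver} gives $\BB\subseteq\DD_G=\MM_\Delta$.
\end{proof}

\subsection{Shrinking a spherical subcategory}
We use the following results of Baer and Kerner \cite{Baer,Kerner1}; see also \cite{Kerner2}. If $X,Y$ are non-zero regular modules over a connected wild quiver, then for all $m\gg0$
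\begin{equation}\label{eq:wild}
\Hom(\tau^mY,X)=0,\qquad\Hom(X,\tau^mY)\neq0,\qquad\tau^mY\text{ is sincere.}
\end{equation}

\begin{lemma}\label{lem:shrink}
Assume that $\DD$ has only one block. Let $E\in\DD$ be exceptional, put $\WW=\lo E$, and let $\sigma$ be the Auslander--Reiten translation of $\WW$. Let $F$ be a spherelike object in a block $\WW_0$ of $\WW$ that is the derived category of a wild quiver. Then
\[ \DD_{\sigma^mF}=\sigma^m(\WW_F)\qquad\text{for }m\gg0. \]
\end{lemma}

\begin{proof}
Put $G=\sigma^mF$. Since $\WW\cap\DD_G=\WW_G=\sigma^m(\WW_F)$, it suffices to show that a shift of $E$ is a summand of $\QQ_G$.

The object $\sigma G$ is the image of $\tau G$ under the right adjoint of $\WW\subset\DD$. So $w$ factors through a non-zero map $v\colon G\to\sigma G$, and there is a morphism of triangles
\[
\begin{array}{ccccc}
\QQ_G[-1]&\xrightarrow{\ a\ }&G&\xrightarrow{\ w\ }&\tau G\\
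\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle v}&&\|\\
N&\xrightarrow{\ b\ }&\sigma G&\longrightarrow&\tau G
\end{array}
\]
with $N\in\WW^\perp=\sod E$. Suppose that some $f\colon E[j]\to G$ satisfies $vf\neq0$. As $\Hom^\bullet(E,\tau G)=0$, we can write $f=ag$. Then $bug=vf\neq0$. Hence $ug\colon E[j]\to N$ is non-zero, and therefore a split monomorphism. So $g$ is a split monomorphism too. It remains to find $f$.

The functor $\Hom^\bullet(E,-)$ on $\WW_0$ is represented by an object $\bar E\in\WW_0$. It is non-zero, since otherwise $\WW_0$ would be a proper direct summand of $\DD$. Let $Z$ be an indecomposable summand of $\bar E$. Up to a scalar, $v=\sigma^mv_F$, where $v_F\colon F\to\sigma F$ is non-zero. We have to show that $\Hom^\bullet(Z,\sigma^mv_F)\neq0$ for $m\gg0$.

We work with modules over the quiver of $\WW_0$. After shifting $Z$ and applying a power of $\sigma$ to it, we may assume that $Z$ is regular or projective. The module $F$ is regular, so the image $Y$ of $v_F$ is regular and its kernel $K$ has no preinjective summand. The translation $D\mathrm{Tr}$ on modules is left exact, and a power of it kills any given preprojective module. After replacing $F$ by a translate, we may thus assume that $K$ is regular or zero.

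Then $\sigma^mv_F$ has kernel $\sigma^mK$ and image $\sigma^mY$ for all $m\geq0$. For $m\gg0$, \eqref{eq:wild} and Serre duality give $\Hom(Z,\sigma^mY)\neq0$ and $\Ext^1(Z,\sigma^mK)=0$. So a non-zero map $Z\to\sigma^mY$ lifts to $\sigma^mF$, and the lift has non-zero composite with $\sigma^mv_F$.
\end{proof}

\begin{proposition}\label{prop:realise}
Let $Q$ be connected and wild, and let $F\in\DD=\Db(\kk Q)$ be spherelike. For every exceptional subcategory $\BB$ with $F\in\BB\subseteq\DD_F$, there is a fully faithful functor $\Phi\colon\BB\to\DD$ with $\DD_{\Phi F}=\Phi(\BB)$.
\end{proposition}

\begin{proof}
By (S1), $\Phi(\BB)\subseteq\DD_{\Phi F}$ for every fully faithful $\Phi$. Choose $\Phi$ with $\rk\DD_{\Phi F}$ minimal. Replacing $\BB$ by its image, we may assume that $\Phi$ is the inclusion and that $F$ is a module of dimension vector $\delta$.

Suppose $\BB\neq\DD_F$. Choose an exceptional object $E\in\BB^\perp\cap\DD_F$ and put $\WW=\lo E\supseteq\BB$. The block $\WW_0$ of $\WW$ containing $F$ is not Dynkin. If it were Euclidean, some brick of dimension vector $\delta$ would be spherical in $\WW$. Proposition~\ref{prop:largest} would then give $\WW\subseteq\DD_\delta$ as well as $E\in\DD_F\subseteq\DD_\delta$. Hence $\DD_\delta=\DD$, although $\DD$ has no spherical object.

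So $\WW_0$ is wild, and Lemma~\ref{lem:shrink} gives $\DD_{\sigma^mF}\cong\WW\cap\DD_F$ for $m\gg0$. This has smaller rank than $\DD_F$, because $E\notin\WW$. The functor $\sigma^m|_\BB$ contradicts the choice of $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}
An exceptional subcategory of a direct sum is a sum of exceptional subcategories of the summands. So Proposition~\ref{prop:reduce} shows that the list in (1) is complete. Every member of that list occurs, by Lemma~\ref{lem:std-quiver} and Proposition~\ref{prop:realise}.

Now let $\XX$ be wild. Torsion sheaves give (a). Bundles $F$ with $K_F=0$ give exactly (b), by Lemma~\ref{lem:std-line}. If $F$ is a bundle with $K_F\neq0$, then $\DD_F^\perp$ contains the bundle $K_F$, so $\DD_F$ has quiver type. It cannot have the tubular block $\Db(\YY)$, and Proposition~\ref{prop:reduce} shows that it belongs to (c).

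It remains to realise a category $\BB=\EE\oplus\RR$ as in (c). Let $F\in\EE$ be spherical in $\Db(\YY)$. After an autoequivalence of $\Db(\YY)$, we may assume that $F$ is a bundle of slope $1/31$, the degree on $\YY$ being integer-valued.

We claim that every exceptional sheaf $X$ on $\YY$ with $\Hom^\bullet(F,X)=0$ is a sincere bundle. By Riemann--Roch, $X$ has the same slope as $F$, so $\rk X\geq31$. Let $S$ be a simple sheaf of $\YY$ at a point of weight $p$; here $p\le6$. The numbers $h_j=\dim\Hom(X,\tau_\YY^jS)$, for $j\in\mathbb Z/p$, add up to $\rk X$, and $h_j-h_{j+1}=(X,\tau_\YY^jS)$. The symmetrised Euler form of a tubular line is positive semidefinite, so $|h_j-h_{j+1}|\le2$ by the Cauchy--Schwarz inequality. If some $h_j$ were zero, then $\rk X\le p(p-1)\le30$. This proves the claim.

Choose an exceptional sheaf $E\in\EE^\perp\cap\Db(\YY)$. It is a bundle by the claim, so $\WW=\lo E\subset\DD$ has quiver type. Moreover, $\WW$ contains $\BB$ and $\tau^{-1}\cS$. We show that its quiver is connected and wild.

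Let $\WW_0$ be the block of $\WW$ containing $F$. As $\XX$ is wild, $\cS$ is non-empty, and hence so is $\cS'=\tau^{-1}\cS\setminus\cS$. By \eqref{eq:sincere}, $F$ maps non-trivially to every member of $\cS'$. Every other member of $\tau^{-1}\cS$ is linked to $\cS'$ by a chain of non-split extensions within $\tau^{-1}\cS$. Therefore $\tau^{-1}\cS$ and $\TT_\cS$ lie in $\WW_0$.

Suppose that $X$ is an exceptional sheaf in another block of $\WW$. It is orthogonal to $F$ on both sides, so $X\in\DD_F=\Db(\YY)\oplus\TT_\cS$ by (S1) and Lemma~\ref{lem:std-line}. Hence $X\in\Db(\YY)$. By the claim and \eqref{eq:sincere}, $X$ maps non-trivially to the members of $\cS'$, a contradiction. Thus $\WW=\WW_0$. For $S\in\cS'$ we have
\[ (F,S)=\dim\Hom(F,S)-\dim\Hom(F,\tau S)>0,\qquad (F,F)=0. \]
So the symmetrised Euler form of $\WW$ is indefinite, and its quiver is wild.

Proposition~\ref{prop:realise}, applied inside $\WW$, gives a spherelike $F'\in\WW$ with $\WW_{F'}\cong\BB$. By Lemma~\ref{lem:shrink}, $\DD_{\sigma^mF'}\cong\BB$ for $m\gg0$. \qed

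\begin{example}
Let $Q$ consist of a Kronecker quiver $\Delta$, the quiver $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$, and a source with one arrow into each of them. The second piece is $\Delta^\circ$, and the projective modules at its two ends generate the derived category of the $4$-Kronecker quiver $\Gamma$. So $\Db(\kk\Delta)\oplus\Db(\kk\Gamma)$ occurs as a spherical subcategory, although $\Gamma$ is not a subquiver of $Q$. For arbitrary spherelike objects, the subquivers of \cite{HKP2} therefore have to be replaced by exceptional subcategories.
\end{example}

\section{Attaching a quiver to an algebra}\label{sec:attach}

\noindent
Let $\Lambda'=\kk Q'/I$ be a finite-dimensional algebra of finite global dimension, and let $\Gamma\subset Q'$ be a full subquiver. Let $e$ be the sum of the idempotents of the vertices outside $\Gamma$, and put $f=1-e$ and $\Lambda=e\Lambda'e$. We say that $\Lambda'$ is obtained from $\Lambda$ by \emph{attaching} $\Gamma$ if the following hold.
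\begin{itemize}
\item[(A1)] $I$ is generated by linear combinations of paths whose first and last arrows do not belong to $\Gamma$.
\item[(A2)] $\Ext^i_{\Lambda'}(\Lambda'/\Lambda'e\Lambda',\Lambda'/\Lambda'e\Lambda')=0$ for all $i>0$.
\end{itemize}
By (A1), $\kk\Gamma$ is a subalgebra of $f\Lambda'f$ mapping isomorphically onto $\Lambda'/\Lambda'e\Lambda'$. In particular, $\Gamma$ is acyclic. By (A2) and \cite[Props.~3.2, 3.4]{HKP2}, $\Lambda$ has finite global dimension, and $\Db(\Lambda')$ is a recollement of $\Db(\kk\Gamma)$ and $\Db(\Lambda)$. We write $i_*$ for the embedding of $\Db(\kk\Gamma)$, and
\[ j_!=\Lambda'e\otimes^L_\Lambda-,\qquad j_*=\RHom_\Lambda(e\Lambda',-) \]
for the two embeddings of $\Db(\Lambda)$. Tacking and insertion satisfy (A1) by construction, and (A2) by \cite[Lems.~3.11, 3.17]{HKP2}.

A vertex of $\Gamma$ is an \emph{entry} if an arrow from outside $\Gamma$ ends there, and an \emph{exit} if an arrow leaving $\Gamma$ starts there. Below, $P(y)$ and $I(y)$ denote the indecomposable projective and injective $\kk\Gamma$-modules.

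\begin{lemma}\label{lem:proj-inj}
Let $\Gamma$ be acyclic, and let $P$ be a projective and $J$ an injective $\kk\Gamma$-module. Then $\lo(P\oplus J)\subseteq\Db(\kk\Gamma)$ is equivalent to $\Db(\kk\Gamma')$ for a full subquiver $\Gamma'\subseteq\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $J=0$, the Serre functor identifies $\lo P$ with the subcategory of objects vanishing at the vertices in the top of $P$.

Otherwise $J$ has a summand $I(z)$, and $\lo I(z)=\Db(\kk\Gamma_1)$ with $\Gamma_1=\Gamma\setminus\{z\}$. Let $R$ be the right adjoint of the inclusion of this subcategory. For a module $X$, the object $RX$ is the sum of the kernel and the shifted cokernel of $X\to\Hom(X,I(z))^*\otimes I(z)$. Both are $\kk\Gamma_1$-modules. The cokernel is injective over $\kk\Gamma$, hence over $\kk\Gamma_1$. The kernel is the largest $\kk\Gamma_1$-submodule of $X$. It is projective if $X$ is projective, and injective over $\kk\Gamma_1$ if $X$ is injective. Since $\lo(P\oplus J)$ is the left orthogonal of $R(P\oplus J)$ in $\Db(\kk\Gamma_1)$, the induction hypothesis applies.
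\end{proof}

\begin{theorem}\label{thm:attach}
Let $\Lambda'$ be obtained from $\Lambda$ by attaching $\Gamma$, and let $F\in\Db(\Lambda)$ be spherical. Then $\Db(\Lambda')_{j_!F}$ is admissible, and there is a semi-orthogonal decomposition
\[ \Db(\Lambda')_{j_!F}=\sod{\Db(\kk\Gamma'),\ \Db(\Lambda)} \]
for a full subquiver $\Gamma'\subseteq\Gamma$.

Suppose moreover that the modules $P(y)$ for entries $y$ and $I(z)$ for exits $z$ are all isomorphic. If $j_!F$ is not spherical, then the decomposition is a direct sum, and $\Gamma'$ is $\Gamma$ with one vertex removed.
\end{theorem}

\begin{proof}
For $X\in\Db(\Lambda)$, the recollement provides a triangle $j_!X\to j_*X\to i_*\mathsf G(X)$ with $\mathsf G(X)\in\Db(\kk\Gamma)$. As $\Hom^\bullet(i_*Y,j_*X)=0$ for all $Y$, we have
\begin{equation}\label{eq:gluing}
\Hom^\bullet(i_*Y,j_!X)\cong\Hom^\bullet(Y,\mathsf G(X)[-1]).
\end{equation}
By (S2), $\Db(\Lambda')_{j_!F}=\sod{i_*(\lo\mathsf G(F)),\ j_!\Db(\Lambda)}$.

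A path from outside $\Gamma$ into $\Gamma$ factors uniquely as a path whose last arrow enters $\Gamma$, followed by a path in $\Gamma$. By (A1), $fIe$ is spanned by elements all of whose paths have the same second factor. The dual statement holds for $eIf$. This gives isomorphisms of bimodules
\[ f\Lambda'e\cong\bigoplus_{y\text{ entry}}\kk\Gamma e_y\otimes_\kk N_y,\qquad
   e\Lambda'f\cong\bigoplus_{z\text{ exit}}M_z\otimes_\kk e_z\kk\Gamma \]
for certain right $\Lambda$-modules $N_y$ and left $\Lambda$-modules $M_z$.

Apply the exact functor $V\mapsto fV$, with values in $\kk\Gamma$-modules, to the triangle above. This functor is left inverse to $i_*$, so $\mathsf G(X)$ is the cone of a map
\[ \bigoplus_yP(y)\otimes_\kk(N_y\otimes^L_\Lambda X)\longrightarrow\bigoplus_zI(z)\otimes_\kk\RHom_\Lambda(M_z,X). \]
The source is a sum of shifted projective modules and the target a sum of shifted injective modules. The map is therefore a direct sum of shifts of homomorphisms from projective to injective modules. Their kernels are projective and their cokernels are injective, because $\kk\Gamma$ is hereditary. Lemma~\ref{lem:proj-inj} now gives $\lo\mathsf G(F)\cong\Db(\kk\Gamma')$. Both terms of the decomposition are admissible in $\Db(\Lambda')$, and hence so is the subcategory they generate.

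Under the additional hypothesis, $\mathsf G(X)\in\sod U$ for all $X$, where $U$ is the common module. If $j_!F$ is not spherical, then $\mathsf G(F)\neq0$, so $\lo\mathsf G(F)=\lo U$. This category has corank one in $\Db(\kk\Gamma)$. By \eqref{eq:gluing}, its image is also left orthogonal to all of $j_!\Db(\Lambda)$, so the sum is direct.
\end{proof}

\begin{remark}
In a tacking there is no entry, and the sink $t$ is the only possible exit. In an insertion, $\Gamma$ is $x_0\to\dots\to x_{n-1}$, the only possible entry is $x_0$, the only exit is $x_{n-1}$, and $P(x_0)\cong I(x_{n-1})$. So Theorem~\ref{thm:attach} recovers the decompositions of \cite[Thms.~3.12, 3.18]{HKP2}. In general the decomposition is not a direct sum. For example, take two disjoint Kronecker quivers, attach one source to each, and let $F$ be supported on the first. Then $\Gamma'$ is the second source, which is not orthogonal to $\Db(\Lambda)$.
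\end{remark}

\end{document}
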